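\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\BE}{\mathsf{E}}
\newcommand{\BP}{\mathsf{P}}
\numberwithin{equation}{section}

\title{Counting the Uninformed: A Short Proof of the Exploration Cutoffs in a Social Bandit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Manso and Pourbabaee's characterization of socially optimal exploration in a two-period bandit on a random network. When the risky action is profitable today, an extra experiment benefits the experimenter and harms nobody. Otherwise, its informational value is proportional to the expected number of its observers who see no other success. These two facts deliver the planner's cutoffs without a formula for total surplus. They also yield the equilibrium cutoffs and the common large-population limit of surplus under pure and mixed strategies.
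\end{abstract}

\tableofcontents

\section{Introduction}

Someone who tries a new idea bears its cost alone, while everyone watching learns from the result. How much they gain depends on what they would have learned anyway. A success is news only to those who have not seen another one.

\citet{MP}, henceforth MP, study this externality in a two-period bandit where agents observe the outcomes of random contacts. Their list of main results draws on three theorems: the equilibrium cutoff for full exploration (their Theorem~1), the large-population welfare limit (Theorem~5), and the social optimum (Theorem~6). Our principal target is the last, which establishes that equilibrium exploration is inefficiently low and has the most involved proof of the three. We prove all three at full strength, starting from the primitives of the model.

\paragraph{Main results.} Everything follows from one rule for the sign of the gain from an extra experiment (Lemma~\ref{lem:count}). The rule applies to the agent and to the planner, at every prior and on every network.
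\begin{enumerate}[label=(\roman*)]
\item \emph{An agent counts only herself.} Her cutoff is $\Pi(x)$, where $\Pi$ is an explicit decreasing function and $x$ is the chance that, in the good state, she sees no success unless she explores (Theorem~\ref{thm:eq}).
\item \emph{Incentives pin down welfare.} When explorers and exploiters coexist, their incentive constraints trap all payoffs near a number that does not depend on connectivity. The welfare limit follows without computing the limiting share of explorers (Theorem~\ref{thm:welfare}).
\item \emph{The planner counts all observers.} Her cutoff is $\Pi(s)$, where $s$ is the expected number of observers who would otherwise see no success. Since $s$ falls as explorers are added, the first and the last explorer determine the two optimal thresholds (Theorem~\ref{thm:planner}).
\end{enumerate}

Section~\ref{sec:two} introduces the model with two players. Section~\ref{sec:many} states the sign rule and finds the equilibria. Section~\ref{sec:surplus} treats welfare, and Section~\ref{sec:end} discusses other networks. The whole proof of the social optimum theorem consists of Lemmas~\ref{lem:plans} and~\ref{lem:count}, the count~\eqref{eq:counts}, and the paragraph in Appendix~\ref{app:planner}.

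\paragraph{Related Literature.} Free-riding in bandit games was studied by \citet{BH} and \citet{KRC}, and on networks by \citet{BM}. \citet{BK} treat experimentation as a local public good. The model and the theorems considered here are due to MP, whose proofs are the only earlier ones we know.

For the social optimum, MP expand total surplus into binomial sums and difference it in three cases (their Lemma~5). They divide the high priors into bands, according to how many failures make an agent abandon the risky action. Within each band they compare two auxiliary sums by two stochastic dominance calculations (Lemma~6), and then split on the sign of one of the sums. None of these steps is needed here. Some ingredients of our argument do appear in MP. Their Lemma~1 signs the private gain at high priors, the proof of their Proposition~8 notes that the continuation value is monotone, and their Section~5.2.2 attributes full exploration at high priors to the positive current payoff. We use that monotonicity to sign the social gain at all high priors at once, and replace the algebra at low priors by a count. For the equilibrium cutoffs and the mixing probability, we check the same incentive conditions as MP, with less computation.

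The tools are familiar. That more information cannot hurt a decision maker is the easy part of \citet{Blackwell}. Obtaining diminishing returns by fixing the randomness and counting newly reached agents is the method of \citet{KKT}. A mixed-equilibrium payoff fixed by indifference is a feature of the volunteer's dilemma \citep{Diekmann}. Our almost-sure limit adapts Cantelli's fourth-moment proof of the strong law.

\section{Two-Player Economy}
\label{sec:two}

\subsection{Payoffs and Second-Period Plans}

Fix $\alpha,\beta,\delta\in(0,1)$. A hidden state $\theta\in\{0,1\}$ has common prior $\pi=\BP(\theta=1)$. In each of two periods, weighted $1-\delta$ and $\delta$, an agent either \emph{exploits} a safe action paying $0$ or \emph{explores} a risky one. The risky action pays $1$ (a \emph{success}) with probability $\theta\beta$ and $-\alpha$ otherwise, independently across agents and periods given $\theta$. Between the periods, each agent sees her own outcome and those of her contacts.

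The mean risky payoffs in the good state and under the prior are
\[
g:=\beta-\alpha(1-\beta),\qquad r:=\pi\beta(1+\alpha)-\alpha .
\]
As in MP, we assume $g>0$. Note that $r$ has the sign of $\pi-\tau$, where $\tau:=\alpha/(\beta(1+\alpha))<1$.

\begin{lemma}[Two plans]
\label{lem:plans}
An agent who will see $m$ experiments, counting her own if she explores, has expected second-period payoff
\[
V(m)=\max\bigl\{r,\ \pi g\,(1-(1-\beta)^m)\bigr\}.
\]
In particular, $V$ is bounded and nondecreasing.
\end{lemma}
\begin{proof}
A success reveals $\theta=1$, so she follows it with the risky action. Her only remaining decision is what to do after seeing no success. If she takes the risky action then too, she always takes it and earns $r$. If not, she earns a mean of $g$ on an event of probability $\pi(1-(1-\beta)^m)$, and zero elsewhere.
\end{proof}

\subsection{One Function for All Cutoffs}

\begin{definition}
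For $z\ge0$, let
\[
G(z):=(1-\delta)r+\delta\pi g\beta z,\qquad
\Pi(z):=\frac{\alpha(1-\delta)}{\beta\left[(1+\alpha)(1-\delta)+\delta g z\right]} .
\]
\end{definition}
The function $\Pi$ is strictly decreasing, with $\Pi(0)=\tau$. Since $G(z)=\alpha(1-\delta)\bigl(\pi/\Pi(z)-1\bigr)$, the sign of $G(z)$ is that of $\pi-\Pi(z)$.

To see what $z$ will measure, take two players who observe each other with probability $p$, and suppose the state is good. If the other player exploits, a success would be news to its author for sure, and to $1+p$ players on average. If the other player explores, these numbers fall to $1-p\beta$ and $1-p\beta+p(1-\beta)$. The values of $\Pi$ at these four numbers are the four two-player cutoffs of MP. The next section explains why.

\section{Equilibria with \texorpdfstring{$n$}{n} Agents}
\label{sec:many}

There are now $n\ge2$ agents. Who observes whom is random, independent of the state and the outcomes, and unknown in the first period. Each agent observes herself and $M$ others, where the law of $M$ is common to all agents. \emph{Social surplus} is the sum of expected payoffs. From now on, exploring and exploiting refer to the first period.

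\subsection{The Gain from One More Experiment}

Fix a set of explorers and an agent $i$ outside it. Call an agent \emph{uninformed} if she sees no success from this set, and put
\[
x:=\BP(i\text{ is uninformed}\mid\theta=1),\qquad
s:=\sum_{j=1}^n\BP(j\text{ observes $i$ and is uninformed}\mid\theta=1).
\]
The term $j=i$ of the sum is $x$.

\begin{lemma}[Sign rule]
\label{lem:count}
Let $i$ switch to exploring. For every $\pi\in[0,1]$, the change in her payoff has the sign of $\pi-\Pi(x)$, and the change in social surplus has the sign of $\pi-\Pi(s)$. For $\pi\le\tau$, these changes equal $G(x)$ and $G(s)$.
\end{lemma}

\subsection{Pure-Strategy Equilibria}

We keep MP's convention that, in a pure equilibrium, an indifferent agent exploits.

\begin{theorem}[Equilibrium cutoffs; MP, Theorems 1 and 2]
\label{thm:eq}
Full exploration is an equilibrium if and only if
\[
\pi>\bar\pi:=\Pi\bigl(\BE[(1-\beta)^M]\bigr),
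\]
and full exploitation is an equilibrium if and only if $\pi\le\underline\pi:=\Pi(1)$. If $x=x_k$ depends only on the number $k$ of explorers, then an equilibrium with $k\in\{1,\dots,n-1\}$ explorers exists if and only if $\Pi(x_{k-1})<\pi\le\Pi(x_k)$.
\end{theorem}

The map $m\mapsto(1-\beta)^m$ is decreasing and convex. Hence $\bar\pi$ rises under a first-order stochastic increase in $M$ and falls under a mean-preserving spread.

\section{Social Surplus with Local Connections}
\label{sec:surplus}

In the local Erd\H{o}s-R\'enyi economy, pairs are linked independently with probability $p=\lambda/n\in(0,1]$, and agents observe their neighbors. Write $u_k=u_{k,n}$ for social surplus with $k$ explorers, $\Delta u_k:=u_{k+1}-u_k$, and $q:=1-p\beta$.

In the good state, each explorer independently shows a given other agent a success with probability $p\beta$. With $k$ explorers, an exploiter is therefore uninformed with probability $q^k$, and an explorer with probability $(1-\beta)q^{k-1}$. For $j\ne i$, whether $j$ is uninformed is independent of her link to the exploiter $i$. So for $0\le k\le n-1$, the quantities in Lemma~\ref{lem:count} are
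\begin{equation}
\label{eq:counts}
x_k=q^k,\qquad
s_k=\underbrace{q^k}_{i\text{ herself}}+\underbrace{(n-1-k)\,p\,q^k}_{\text{other exploiters}}+\underbrace{k\,p\,(1-\beta)q^{k-1}}_{\text{explorers}} .
\end{equation}

\subsection{Surplus in Equilibrium}

The cutoffs $\Pi(q^k)$ increase strictly in $k$, so Theorem~\ref{thm:eq} gives a unique pure-equilibrium number of explorers $k_n$. With $N\sim\mathsf{Poisson}(\lambda)$, define
\[
S:=\delta\pi g+\frac{(1-\delta)r}{\beta},\qquad
F(\lambda):=(1-\delta)r+\delta\,\BE[V(1+N)].
\]
For $\underline\pi<\pi<\tau$ we have $G(0)<0<G(1)$, and we let $R\in(0,1)$ be the root of $G$. Neither $S$ nor $R$ depends on $n$ or $\lambda$.

\begin{theorem}[Equilibrium welfare; MP, Proposition 8, Corollary 1 and Theorem 5]
\label{thm:welfare}
Fix $\lambda>0$ and $\pi$.
\begin{enumerate}[label=(\roman*)]
\item Under pure strategies,
\[
\lim_{n\to\infty}\frac{u_{k_n,n}}{n}=\bar u_\infty:=
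\begin{cases}
0,&\pi\le\underline\pi,\\
\min\{S,F(\lambda)\},&\underline\pi<\pi<\tau,\\
F(\lambda),&\pi\ge\tau.
\end{cases}
\]
This limit is nondecreasing in $\lambda$. In the middle case it equals $S$ exactly when $\pi\le\Pi(e^{-\lambda\beta})$, that is, when $\lambda\ge\beta^{-1}\log(1/R)$.
\item If $\underline\pi<\pi<\Pi(q^{n-1})$, the unique symmetric equilibrium has exploration probability $\mu^e_n=(1-R^{1/(n-1)})/(p\beta)$, which decreases strictly in $\lambda$. Its expected per-capita surplus is $S$.
\item If $\underline\pi<\pi<\Pi(e^{-\lambda\beta})$, then (ii) applies for all large $n$. For any joint realization of the explorer counts $K_n\sim\mathsf{Bin}(n,\mu^e_n)$, we have $u_{K_n,n}/n\to S=\bar u_\infty$ almost surely.
\end{enumerate}
\end{theorem}

The reason $S$ appears throughout is that, below $\tau$, exploring moves an agent's payoff a fraction $\beta$ of the way toward $S$. She therefore explores exactly when free-riding would leave her short of $S$.

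\subsection{The Planner's Cutoffs}

We call $k$ \emph{optimal} if it maximizes $u_k$ over $\{0,\dots,n\}$.

\begin{theorem}[Social optimum; MP, Theorem 6]
\label{thm:planner}
Let
\[
\underline\pi^*:=\Pi\bigl(1+(n-1)p\bigr),\qquad
\bar\pi^*:=\Pi\left(q^{n-1}\Bigl(1+(n-1)p-\frac{(n-1)p(1-p)\beta}{q}\Bigr)\right).
\]
Then $k=0$ is optimal if and only if $\pi\le\underline\pi^*$, and in that case every $\Delta u_k\le0$. Likewise, $k=n$ is optimal if and only if $\pi\ge\bar\pi^*$, and in that case every $\Delta u_k\ge0$.
\end{theorem}

Agents and the planner apply the same function $\Pi$ to different counts, and $s_k>x_k$ by~\eqref{eq:counts}. This inequality gives the remaining conclusions on MP's list of main results.

\begin{corollary}[The efficiency wedge]
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The cutoffs satisfy $\underline\pi^*<\underline\pi$ and $\bar\pi^*<\bar\pi$.
\item Pure-equilibrium surplus jumps down whenever a rise in $\lambda$ changes $k_n$.
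\item For $0<\pi<\tau$, a surplus-maximizing common exploration probability $\mu^*$ is at least the symmetric equilibrium probability $\mu^e$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is $\Pi(s_k)<\Pi(x_k)$ at $k=0$ and $k=n-1$.

For (ii), $k_n$ changes only when a rising cutoff $\Pi(x_k)<\tau$ reaches $\pi$, and it then falls from $k+1$ to $k$. Each $u_k$ is continuous in $\lambda$, and at that point $\Delta u_k=G(s_k)>G(x_k)=0$.

For (iii), let everyone explore with probability $\mu$, and let $J\sim\mathsf{Bin}(n-1,\mu)$. The private gain from exploring, $h(\mu):=\BE[G(x_J)]=G((1-\mu p\beta)^{n-1})$, is strictly decreasing. If $\mu^e>0$, then $h(\mu^e)\ge0$. Expected surplus is affine in each agent's probability with slope $\BE[\Delta u_J]$, so its derivative in $\mu$ is $n\BE[G(s_J)]\ge nh(\mu)$. This is positive on $[0,\mu^e)$, so no maximizer lies there.
\end{proof}

\section{Conclusion and Further Discussion}
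\label{sec:end}

The private and social cutoffs both come from counting the agents to whom a success would be news. In the proof of Theorem~\ref{thm:planner}, independence of the links serves only to evaluate $s_0$ and $s_{n-1}$. The theorem therefore holds for any network whose law is invariant under relabeling the agents, with
\[
\underline\pi^*=\Pi\bigl(\BE[1+M]\bigr),\qquad
\bar\pi^*=\Pi\bigl(\BE[(1+M)(1-\beta)^M]\bigr).
\]
Indeed, let $j$ be an observer of $i$ who has $M_j$ contacts. She sees no experiment if nobody explores, and $M_j$ experiments if everyone but $i$ does. Averaging the definition of $s$ over $i$ gives the two formulas, because $j$ observes $1+M_j$ agents.

This covers MP's global economy, in which agents observe their whole connected component. We have not revisited their separate analysis of that economy near the phase transition (their Theorem~4).

\appendix
\section{Proof of Results in Section~\ref{sec:many}}

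\subsection{Proof of Lemma~\ref{lem:count}}

The switch changes weighted first-period payoffs by $(1-\delta)r$, all of which goes to $i$.

Suppose $\pi>\tau$, so that $r>0$. In every realization of the network, each agent sees at least as many experiments as before. Since $V$ is nondecreasing, both changes are at least $(1-\delta)r>0$. This is the claimed sign, because $\Pi\le\tau<\pi$.

Suppose $\pi\le\tau$, so that $r\le0$. By Lemma~\ref{lem:plans}, the expected second-period payoff of any agent $j$ is $\pi g\,\BP(j\text{ sees a success}\mid\theta=1)$. The switch gives $j$ her only success exactly when she observes $i$, she was uninformed, and $i$ succeeds. Given $\theta=1$, the last event has probability $\beta$ and is independent of the first two. So $j$'s weighted second-period payoff rises by
\[
\delta\pi g\beta\;\BP(j\text{ observes $i$ and is uninformed}\mid\theta=1).
\]
Taking $j=i$ shows that $i$ gains $G(x)$ in total, and summing over $j$ shows that society gains $G(s)$. Finally, $G(z)$ has the sign of $\pi-\Pi(z)$.\qed

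\subsection{Proof of Theorem~\ref{thm:eq}}

By Lemma~\ref{lem:count}, an agent explores if and only if $\pi>\Pi(x)$. If all others explore, then $x=\BE[(1-\beta)^M]$. If none does, then $x=1$. With $k$ explorers in total, an explorer faces $x_{k-1}$ and an exploiter faces $x_k$.\qed

\section{Proof of Results in Section~\ref{sec:surplus}}

\subsection{Proof of Theorem~\ref{thm:welfare}}

For $\underline\pi<\pi<\tau$, put $D:=\delta\pi g\in(0,1)$, so that $G(z)=\beta D(z-R)$ and $S=D(1-R)$. By Lemmas~\ref{lem:plans} and~\ref{lem:count}, the payoffs from exploiting and exploring against $k$ other explorers are then
\begin{equation}
\label{eq:toward}
w_k=D(1-q^k),\qquad v_{k+1}=w_k+G(q^k)=(1-\beta)w_k+\beta S .
\end{equation}

\paragraph{Part (i).} At any prior, full exploration pays each agent $F_n:=(1-\delta)r+\delta\,\BE[V(1+M)]$, where $M\sim\mathsf{Bin}(n-1,\lambda/n)$. Since $V$ is bounded, the Poisson limit of the binomial gives $F_n\to F(\lambda)$. Since $V$ is nondecreasing, so is $F$. If $\pi\le\underline\pi$, then $k_n=0$ and surplus is zero. If $\pi\ge\tau$, then $k_n=n$ and per-capita surplus is $F_n$.

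In the remaining case $k:=k_n\ge1$, and the explorers' constraint $v_k>w_{k-1}$ gives $w_{k-1}<v_k<S$ by~\eqref{eq:toward}. If $k=n$, per-capita surplus is $F_n=v_n<S$. If $k<n$, the exploiters' constraint $v_{k+1}\le w_k$ gives $S\le w_k\le w_{n-1}$, so $F_n=v_n\ge S$. Moreover, $S$ and both equilibrium payoffs $v_k,w_k$ then lie in $[w_{k-1},w_k]$, an interval of length $Dq^{k-1}p\beta\le\lambda/n$. Either way,
\[
\left|\frac{u_{k_n,n}}{n}-\min\{S,F_n\}\right|\le\frac{\lambda}{n},
\]
which gives the limit and its monotonicity. Taking $k=n-1$ in~\eqref{eq:toward} and letting $n\to\infty$ yields $F(\lambda)-S=(1-\beta)D(R-e^{-\lambda\beta})$. The last assertion follows, since $\pi=\Pi(R)$.

\paragraph{Part (ii).} If the others explore with probability $\mu$, the number $J$ who do so satisfies $\BE[q^J]=(1-\mu p\beta)^{n-1}$. The gain from exploring, $\beta D(\BE[q^J]-R)$, is strictly decreasing in $\mu$, positive at $0$ and negative at $1$. Its root $\mu^e_n$ is thus the unique symmetric equilibrium. There each agent is indifferent, and so earns $\BE[w_J]=D(1-R)=S$.

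\paragraph{Part (iii).} Since $q^{n-1}\to e^{-\lambda\beta}$, part (ii) gives $\BE[u_{K_n,n}]=nS$ for all large $n$. By~\eqref{eq:counts}, $0\le s_k\le1+\lambda$, so $|\Delta u_k|=\beta D|s_k-R|\le1+\lambda$. Let $K_n'$ be an independent copy of $K_n$. The difference $K_n-K_n'$ is distributed as a sum of $n$ independent centered variables bounded by $1$, so its fourth moment is at most $n+3n(n-1)\le3n^2$. By Jensen's inequality,
\[
\BE\left[\Bigl(\frac{u_{K_n,n}}{n}-S\Bigr)^4\right]
\le\frac{\BE\bigl[(u_{K_n,n}-u_{K_n',n})^4\bigr]}{n^4}
\le\frac{3(1+\lambda)^4}{n^2}.
\]
Hence $\sum_n(u_{K_n,n}/n-S)^4$ has finite mean, and its terms tend to zero almost surely. Part (i) gives $S=\bar u_\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:planner}}
\label{app:planner}

Fix the network and the outcome each agent would obtain by exploring. Adding an explorer other than $i$ can only shrink the set of uninformed observers of $i$, so $s_0\ge s_1\ge\dots\ge s_{n-1}$. By Lemma~\ref{lem:count}, $\Delta u_k$ has the sign of $\pi-\Pi(s_k)$, and $\Pi(s_0)\le\dots\le\Pi(s_{n-1})$. If $\pi\le\Pi(s_0)$, every $\Delta u_k\le0$ and $k=0$ is optimal; otherwise $u_1>u_0$ and it is not. If $\pi\ge\Pi(s_{n-1})$, every $\Delta u_k\ge0$ and $k=n$ is optimal; otherwise $u_n<u_{n-1}$ and it is not. Finally, \eqref{eq:counts} and the identity $1-\beta=q-(1-p)\beta$ give $\Pi(s_0)=\underline\pi^*$ and $\Pi(s_{n-1})=\bar\pi^*$. The same argument applies when $p=0$.\qed

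\end{document}
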